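\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\co}{\mathbb C}
\newcommand{\bl}{\mathbb L}
\newcommand{\bs}{\mathbb S}
\newcommand{\cg}{\mathcal G}
\newcommand{\ch}{\mathcal H}
\newcommand{\cp}{\mathcal P}
\newcommand{\Uo}{\mathrm U(1)}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\spc}{\mathrm{spin}^c}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cyl}{{\mathrm{cyl}}}
\newcommand{\xn}{{X^{(n)}}}
\newcommand{\inv}{^{-1}}
\newcommand{\ti}{\tilde}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{A short proof of the generalized blow-up formula\\
for Seiberg--Witten invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
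\maketitle

\begin{abstract}
We give a direct proof of Fr\o yshov's generalized blow-up formula. After a
change of variables, the monopole maps of a manifold with a lengthening neck
converge on a fixed Banach space, and the formula follows from the implicit
function theorem.
\end{abstract}

\section{Introduction}

In this note we give a short proof of a theorem of Fr\o yshov \cite{F3} on the
effect on Seiberg--Witten invariants of removing a negative definite piece from
a $4$--manifold. The theorem contains the blow-up formula and the rational
blow-down formula of Fintushel--Stern \cite{FS}. The proof in \cite{F3} (see
also \cite{F4}) applies the compactness, gluing and orientation theory of
\cite{F1,F2} to equations with a holonomy perturbation. Bauer \cite{B1} had
earlier deduced the blow-up formula from his connected sum theorem, whose
estimates use the Ricci curvature of the neck as well as its scalar curvature.
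More general gluing theories are developed in \cite{N,M,KM2}. The proof below
quotes no gluing theorem and no compactness theorem for long necks, and it
needs no transversality on the negative definite piece. Apart from the
definition of the invariant, the analysis we quote is linear.

The proof combines two known devices. The first, used by Taubes \cite{T} for
instantons, is to write the connection form as $d^*\omega$ with $\omega$
self-dual. On the cylinder over a rational homology sphere the operator
$d^+d^*$, unlike $d^*+d^+$, is invertible without weights, and no gluing
parameter appears. The second is Bauer's rotation of necks \cite{B1}. We rotate
the neck against a spare cylinder which carries only this invertible linear
operator and the Dirac operator. The point is that the resulting maps then
converge, so that none of the homotopies of \cite{B1} is needed. We finish with
an Euler class calculation, as in \cite{F3}, carried out by the localization
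argument of \cite{AB}. (An equivariant degree plays the same role in
\cite{B1,B2}.)

We recall the definition of the invariant from \cite{F1,F3}. Let $Z$ be a
compact, connected $\spc$ $4$--manifold with $b_2^+(Z)>1$. Its boundary $Y'$,
possibly empty, is assumed to have $b_1(Y')=0$ and to carry a metric of
positive scalar curvature. Form $\ti Z=Z\cup(\R_+\times Y')$, with a metric
which is a product on the ends. Let $A_o$ be a $\spc$ connection which on the
ends is pulled back from a connection over $Y'$ with flat determinant. Given a
smooth self-dual form $\mu$ supported in $Z$, the monopole equations are
\[\hat F_A^++i\mu=Q(\Phi),\qquad D_A\Phi=0,\]
where $\hat F_A$ is half the curvature of the determinant line bundle and
$Q(\Phi)=\Phi\otimes\Phi^*-\frac12|\Phi|^2$. Fix $p>4$ and set
$L^{p,w}_m=e^{-w}L^p_m$, where $w=\delta t$ on the ends and $\delta>0$ is
small. The moduli space $M(\ti Z)$ consists of the solutions with
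$(A-A_o,\Phi)\in L^{p,w}_1$, modulo the group $\cg$ of maps $u:\ti Z\to\Uo$
with $u\inv du\in L^{p,w}_1$. For a $C^\infty$--dense set of $\mu$, which we
call \emph{generic}, it is regular and free of reducibles. It is then a closed
manifold, oriented by a homology orientation of $Z$. Let $\bl$ be the line
bundle whose sections are the functions $s$ on the space of solutions with
$s(u(A,\Phi))=u(x)s(A,\Phi)$, where $x$ is a base-point. One sets
\[\SW(Z)=\la c_1(\bl)^\ell,[M(\ti Z)]\ra
\quad\text{if}\quad\dim M(\ti Z)=2\ell\ge0,\]
and $\SW(Z)=0$ otherwise. Here $\dim$ means expected dimension. By the usual
cobordism argument this number is independent of $\mu$ and of the metric on the
compact part.

\begin{thm}[Fr\o yshov]\label{thm:main}
Let $Z$ be as above and homology oriented. Let $Z=Z_0\cup_YZ_1$ be a splitting
along a rational homology sphere $Y$ that admits a metric of positive scalar
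curvature, and assume $b_1(Z_0)=b_2^+(Z_0)=0$. Give $Z_1$ the induced
orientation, $\spc$ structure and homology orientation. If
$\dim M(\ti Z)\ge0$ then
\[\SW(Z)=\SW(Z_1).\]
\end{thm}

Note that $Z_0$ may contain components of $Y'$, and that $b_1(Z_1)$ is
arbitrary. Let $k(Z_0)$ be minus the complex index of the Dirac operator over
$\ti Z_0$. Along the way we will see that
\begin{equation}\label{eqn:dim}
k(Z_0)\ge0,\qquad\dim M(\ti Z)=\dim M(\ti Z_1)-2k(Z_0).
\end{equation}

We prove these statements for any metrics of positive scalar curvature on $Y$
and $Y'$. It follows, as in \cite{F3}, that $\SW(Z)$ does not depend on the
boundary metric. Indeed, let $Z_0$ be a collar on a component of $Y'$, with
different metrics at its two ends. Then \eqref{eqn:dim} gives an inequality
between the two dimensions, which by symmetry is an equality, and the theorem
applies.

One also recovers the formula for blow-up and rational blow-down in the form
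given in \cite{F3}:

\begin{cor}
Let $Z=Z_0\cup_YZ_1$ and $Z'=Z_0'\cup_YZ_1$ be splittings as in the theorem
which induce the same structures on $Z_1$. If $b_2(Z_0)=0$ and
$\dim M(\ti Z')\ge0$ then $\SW(Z)=\SW(Z')$.
\end{cor}

\begin{proof}
Reversing the orientation replaces the Dirac operator by its adjoint, so
$k(-Z_0)=-k(Z_0)$. Both numbers are non-negative, hence zero. By
\eqref{eqn:dim} we have $\dim M(\ti Z)\ge\dim M(\ti Z')\ge0$, so both
invariants equal $\SW(Z_1)$.
\end{proof}

\section{Preliminaries on $4$--manifolds with tubular ends}
\label{sec:prelim}

In this section $X=\ti Z$, where $Z$ is as in the introduction except that
$b_2^+$ is arbitrary. We describe $M(X)$ by means of a map between unweighted
Banach spaces.

Let $P$ be either $D=D_{A_o}$ or the operator $\Delta^+=d^+d^*$ on self-dual
forms, and let $m$ be its order. On a tube with cross-section $Y_j$ one has,
under the usual identifications,
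\[D=\partial_t+D_{Y_j},\qquad 2\Delta^+=-\partial_t^2+\Delta_{Y_j},\]
where $\Delta_{Y_j}$ is the Laplacian on $1$--forms. The operator $D_{Y_j}$ is
invertible because the scalar curvature is positive, and $\Delta_{Y_j}>0$
because $b_1(Y_j)=0$. The linear theory of \cite{LM} (see also
\cite[Chapter~3]{D}) therefore gives the following, for small $\delta$.

\begin{description}
\item[(L1)] Over $\R\times Y_j$ the operator $P:L^p_m\to L^p$ is invertible.
\item[(L2)] Over $X$ both $P:L^p_m\to L^p$ and $P:L^{p,w}_m\to L^{p,w}$ are
Fredholm. In either case the kernel is the $L^2$ kernel of $P$, and the image
is the annihilator of the $L^2$ kernel of $P^*$. Elements of these kernels
decay exponentially with all derivatives.
\end{description}
In particular, if $v\in L^p_m$ and $Pv\in L^{p,w}$ then $v\in L^{p,w}_m$.

The kernel $\ch^+$ of $\Delta^+$ consists of the closed self-dual $L^2$ forms.
By \cite[Proposition~4.9]{APS} it maps isomorphically onto a maximal positive
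subspace of $H^2(X;\R)=H^2_c(X;\R)$. Choose closed $2$--forms $\sigma_j$,
supported in the interior of $Z$, whose classes are a basis for some maximal
positive subspace. The intersection pairing between two maximal positive
subspaces is perfect. Hence
\[\Omega=\Big\{\omega\in L^p_2(i\Lambda^+):
\int\omega\wedge\sigma_j=0\text{ for all }j\Big\}\]
is a complement of the kernel of $\Delta^+$, and the span $\Sigma$ of the forms
$i\sigma_j^+$ is a complement of its image.

Since $H^1(\partial Z;\Z)=0$, a basis for $H^1(X;\Z)$ can be represented by
smooth maps $X\to\Uo$ which equal $1$ at the base-point and outside a compact
subset of the interior of $Z$. Let $\Gamma$ be the group they generate, and set
$G=\Uo\times\Gamma\subset\cg$. The forms $\gamma\inv d\gamma$ with
$\gamma\in\Gamma$ are a lattice in their real span $\Theta\cong H^1(X;i\R)$.

\begin{lemma}\label{lemma:slice}
Every $a\in L^{p,w}_1(i\Lambda^1)$ can be written as
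$a=\theta+d^*\omega+df$ with $\theta\in\Theta$ and
$\omega\in\Omega\cap L^{p,w}_2$. Here $\theta$, $\omega$ and $df$ are unique
and depend continuously on $a$.
\end{lemma}

\begin{proof}
By Stokes' theorem $d^+a$ annihilates $\ch^+$, so by (L2) there is exactly one
such $\omega$ with $\Delta^+\omega=d^+a$. The form $b=a-d^*\omega$ lies in
$L^2_1$ and has $d^+b=0$. Since $\int db\wedge db=0$ it is closed, and $\theta$
is determined by its periods.
\end{proof}

Set
\[E_X=\Theta\oplus\Omega\oplus L^p_1(\bs^+),\qquad
E'_X=L^p(i\Lambda^+\oplus\bs^-).\]
An element $\xi=(\theta,\omega,\Phi)$ of $E_X$ stands for the configuration
$(A_o+a_\xi,\Phi)$, where $a_\xi=\theta+d^*\omega$. The group $G$ acts on both
spaces: $u$ multiplies spinors by $u$ and subtracts $u\inv du$ from $\theta$.
The monopole equations define a $G$--map $\Psi_X:E_X\to E'_X$,
\[\Psi_X(\xi)=\nu+L\xi+B(\xi,\xi),\]
where
\[\nu=(\hat F^+_{A_o}+i\mu,0),\quad L\xi=(\Delta^+\omega,D\Phi),\quad
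B(\xi,\xi)=(-Q(\Phi),a_\xi\cdot\Phi).\]
As $p>4$, the symmetric bilinear map $B$ is bounded from $E_X\times E_X$ to
$L^p_1$. The operator $B(\xi,\cdot):E_X\to E'_X$ is compact for compactly
supported $\xi$ by Rellich's lemma, hence for all $\xi$ by density. Thus
$d\Psi_X(\xi)=L+2B(\xi,\cdot)$ is Fredholm, with the same index as $L$. The
same holds in the weighted spaces.

The next lemma is a form of the standard pointwise estimate of \cite{KM1}. We
write $\mathbf s$ for the scalar curvature and $|\mu|$ for the operator norm of
$\mu$ on $\bs^+$.

\begin{lemma}\label{lemma:decay}
Let $K\subset X$ be a non-empty compact set whose complement is a disjoint
union of product tubes, finite or half-infinite. Let $C_0,\epsilon>0$, and
suppose that $\kappa=\mathbf s/2-2|\mu|$ satisfies $\kappa\ge-C_0$ on $X$ and
$\kappa\ge4\epsilon^2$ outside $K$. Then every zero of $\Psi_X$ is smooth and
satisfies
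\[|\Phi|^2\le2C_0\,e^{-2\epsilon\dist(\cdot,K)}.\]
\end{lemma}

\begin{proof}
Smoothness follows by elliptic bootstrapping. The function $h=|\Phi|^2$ tends
to $0$ at infinity because $\Phi\in L^p_1$, and the Weitzenb\"ock formula gives
\[\Delta h+\kappa h+h^2\le0.\]
Evaluating at a maximum we get $h\le C_0$. On the tubes we have
$(\Delta+4\epsilon^2)h\le0$. By the maximum principle,
$h\le C_0e^{-2\epsilon t}$ on a tube $0<t<\infty$, and
$h\le C_0(e^{-2\epsilon t}+e^{-2\epsilon(l-t)})$ on a tube $0<t<l$.
\end{proof}

\begin{prop}\label{prop:model}
We have $M(X)=\Psi_X\inv(0)/G$. An irreducible point is regular if and only if
$d\Psi_X$ is surjective at the corresponding zeros, and near such points the
identification is a diffeomorphism.
\end{prop}

\begin{proof}
Let $E_X^w\subset E_X$ be the corresponding weighted space. Every element of
$\cg$ has the form $\gamma e^f$ with $\gamma\in\Gamma$. Therefore
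Lemma~\ref{lemma:slice} identifies the configuration space with
$\cg\times_GE^w_X$, which proves the proposition with $E_X^w$ in place of
$E_X$.

It remains to remove the weight. If $\xi\in E_X$ is a zero of $\Psi_X$ then
$L\xi=-\nu-B(\xi,\xi)$ lies in $L^{p,w}$, by Lemma~\ref{lemma:decay} with $K=Z$
and $\delta<\epsilon$. So $\xi\in E^w_X$. If in addition $\eta\in E_X$ and
$d\Psi_X(\xi)\eta=0$ then $L\eta=-2B(\xi,\eta)\in L^{p,w}$, so $\eta\in E^w_X$.
Thus the weighted and unweighted linearizations have the same kernel. Having
the same index, they have cokernels of the same dimension.
\end{proof}

In this description $\dim M(X)=\ind L-1$, and sections of $\bl$ are $G$--maps
$\Psi_X\inv(0)\to\co$, with $\Gamma$ acting trivially on $\co$. The usual
orientation takes the following form. The operator $L$ is the sum of the
complex linear operator $D$ and an operator with kernel $\Theta$ and cokernel
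$\Sigma$. A homology orientation therefore orients the determinant line
$\det L$. This orientation is carried to $\det d\Psi_X(\xi)$ along the path
$d\Psi_X(t\xi)$, $0\le t\le1$, and one then divides by $\Uo$. Sign conventions
here involve only $b_1$ and $b_2^+$, which are the same for the two manifolds
we will compare.

\section{The rotated monopole equations}
\label{sec:rot}

We now take up the setting of Theorem~\ref{thm:main}. Set $X_j=\ti Z_j$,
$X=X_0\sqcup X_1$ and $K=Z_0\sqcup Z_1$. Let $\xn$ be $\ti Z$ with a neck
$[-2n,2n]\times Y$ inserted between $Z_0$ and $Z_1$. We use the same metric and
reference connection over $K$ in $X$ and in $\xn$, and translation invariant
ones over the tubes. By the Mayer--Vietoris sequence, the forms $\sigma_j$ and
the group $\Gamma$ chosen for $X_1$ will also serve for $\xn$. For $X_0$ the
spaces $\Theta$ and $\Sigma$ are zero and $\Delta^+$ is invertible.

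Take $\mu$ to be generic on $X_1$ and zero on $X_0$. Set
\[E=E_{X_0}\oplus E_{X_1},\qquad E'=E'_{X_0}\oplus E'_{X_1},\qquad
\Psi=\Psi_{X_0}\times\Psi_{X_1},\]
and write $\Psi(\xi)=\nu+L\xi+B(\xi,\xi)$ as before. The group $G$ of $X_1$
acts diagonally, with $\Gamma$ acting trivially over $X_0$. Over $\xn$ choose a
generic $\mu_n$ within $1/n$ of $\mu$ in both the $C^0$ and the $L^p$ norm. For
large $n$, Lemma~\ref{lemma:decay} then applies to $\xn$ and $K$ with constants
independent of $n$.

Parametrize the end of $X_0$ modelled on $Y$ as $[-2n,\infty)\times Y$, and
that of $X_1$ as $(-\infty,2n]\times Y$. Fix a smooth function $\vartheta$ on
$\R$ which is $0$ on $(-\infty,-1]$ and $\pi/2$ on $[1,\infty)$, and set
\[\alpha=\cos\vartheta(t/n),\qquad\beta=\sin\vartheta(t/n).\]
Extended by constants, these are functions on each of $X_0$, $X_1$, $\xn$ and
$\R\times Y$. Given forms or spinors $v$ over $\xn$ and $v'$ over $\R\times Y$,
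define
\[R_n(v,v')=(\alpha v-\beta v',\ \beta v+\alpha v').\]
The supports are such that the first entry makes sense over $X_0$ and the
second over $X_1$. The inverse is
\[R_n\inv(v_0,v_1)=(\alpha v_0+\beta v_1,\ -\beta v_0+\alpha v_1).\]
These maps are bounded in Sobolev norms, uniformly in $n$. They are the
identity over $K$, so they respect the conditions defining $\Omega$. Letting
$R_n$ be the identity on $\Theta$ we obtain $G$--equivariant isomorphisms
\[R_n:E_\xn\oplus E_\cyl\to E,\qquad R_n:E'_\xn\oplus E'_\cyl\to E'.\]
Here $E_\cyl=L^p_2(i\Lambda^+)\oplus L^p_1(\bs^+)$ and
$E'_\cyl=L^p(i\Lambda^+\oplus\bs^-)$ are spaces of sections over $\R\times Y$,
on which $\Gamma$ acts trivially. By (L1) the operator
$L_\cyl=\Delta^+\oplus D$ between them is invertible. The \emph{rotated
monopole map} is
\[\Psi_n=R_n\circ(\Psi_\xn\times L_\cyl)\circ R_n\inv:E\to E'.\]
Its zeros are the points $R_n(\eta,0)$ with $\Psi_\xn(\eta)=0$. Hence it is
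transverse to $0$, and
\[\Psi_n\inv(0)/G=M(\xn).\]
Write $\Psi_n(\xi)=\nu_n+L_n\xi+B_n(\xi,\xi)$.

\begin{lemma}\label{lemma:conv}
We have $\nu_n\to\nu$ and $L_n\to L$ in norm, and the bilinear maps
$B_n:E\times E\to L^p_1$ are uniformly bounded. Moreover, $\Psi_n\to\Psi$ and
$d\Psi_n\to d\Psi$ in norm, uniformly on compact subsets of $E$, and the maps
$d\Psi_n$ have a common Lipschitz constant.
\end{lemma}

\begin{proof}
The claim about $\nu_n$ holds by the choice of $\mu_n$. The difference $L_n-L$
is made up of commutators of $\Delta^+$ and $D$ with $\alpha$ and $\beta$, so
its norm is $O(1/n)$. The $B_n$ are uniformly bounded because $R_n^{\pm1}$ and
the Sobolev constants of $\xn$ are.

If $\xi$ has compact support then, for large $n$, its support lies within
distance less than $n$ of $K$, where $R_n$ is the identity. Hence
$B_n(\xi,\cdot)=B(\xi,\cdot)$ for such $n$. Since these $\xi$ are dense and the
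$B_n$ are uniformly bounded, $B_n(\xi,\cdot)\to B(\xi,\cdot)$ in operator norm
for every $\xi$, uniformly on compact sets. The remaining claims follow.
\end{proof}

In particular $\ind L_n=\ind L$ for large $n$, which is the equality in
\eqref{eqn:dim}.

\begin{lemma}\label{lemma:compact}
Suppose $\Psi_n(\xi_n)=0$ for a sequence of $n$ tending to $\infty$. Then,
after applying elements of $\Gamma$, a subsequence of $\xi_n$ converges in $E$
to a zero of $\Psi$. Also, $\Psi_{X_0}\inv(0)$ is compact.
\end{lemma}

\begin{proof}
Write $\xi_n=(\theta_n,\omega_n,\Phi_n)=R_n(\eta_n,0)$, and use $\Gamma$ to
make $\theta_n$ bounded. We have
\begin{equation}\label{eqn:zero}
L_n\xi_n=-\nu_n-b_n,\qquad
b_n=B_n(\xi_n,\xi_n)=R_n(B(\eta_n,\eta_n),0).
\end{equation}
On the support of $\alpha$ in $X_0$, and of $\beta$ in $X_1$, the distance to
$K$ measured in $\xn$ is at least a third of that measured in $X$. By
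Lemma~\ref{lemma:decay}, both $\Phi_n$ and the form part of $b_n$ are therefore
bounded pointwise by a fixed multiple of
\[\chi=e^{-\epsilon\dist(\cdot,K)/3}\in L^p(X).\]

The form part of $L_n$ converges to $\Delta^+$, which is injective with closed
image on $\Omega_{X_0}\oplus\Omega_{X_1}$. So \eqref{eqn:zero} bounds
$\omega_n$ in $L^p_2$, and hence $a_{\eta_n}$ in $C^0$. It follows that
$|b_n|\le C\chi$. The spinor part of \eqref{eqn:zero} and the estimate
$\|\Phi\|_{L^p_1}\le C(\|D\Phi\|_{L^p}+\|\Phi\|_{L^p})$ now bound $\Phi_n$ in
$L^p_1$. Thus $\xi_n$ is bounded in $E$.

The sequence $b_n$ is then bounded in $L^p_1$ and dominated by $C\chi$, so by
Rellich's lemma a subsequence converges in $L^p$. Along this subsequence
\[L\xi_n=(L-L_n)\xi_n-\nu_n-b_n\]
converges. As $L$ is Fredholm, a further subsequence of $\xi_n$ converges, and
the limit is a zero of $\Psi$ by Lemma~\ref{lemma:conv}. The same argument with
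$\Psi_{X_0}$ in place of $\Psi_n$ proves the last assertion.
\end{proof}

\section{Applying the implicit function theorem}

We first reduce the equations over $X_0$ to finite dimensions. Because
$\Delta^+$ is invertible over $X_0$, the image of $d\Psi_{X_0}(\xi)$ together
with $L^p(\bs^-)$ spans $E'_{X_0}$ for every $\xi$. This image has finite
codimension and $\Psi_{X_0}\inv(0)$ is compact. We can therefore choose a
complex subspace $W\subset L^p(X_0;\bs^-)$ of finite dimension $r$ to which
$\Psi_{X_0}$ is transverse at all its zeros. Let $U$ be the set of points of
$\Psi_{X_0}\inv(W)$ at which $\Psi_{X_0}$ is transverse to $W$. This is a
$\Uo$--manifold of dimension $2d$, where
\[d=r-k,\qquad k=k(Z_0).\]

We will use the following rule. If the image of a Fredholm operator $T$
together with $W$ spans the target, then an orientation of $\det T$ is the same
as an orientation of $T\inv(W)$, and this correspondence is continuous in $T$.
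In particular, $U$ is oriented by the complex orientation of
$\det(\Delta^+\oplus D)$.

A point of $U$ with $\Phi=0$ must solve $\Delta^+\omega=-\hat F^+_{A_o}$. This
equation has a unique solution, which gives a zero $o$ of $\Psi_{X_0}$. So $o$
is the only fixed point in $U$, and the action is free elsewhere. Along the
segment from $0$ to $o$ the linearization is the direct sum of $\Delta^+$ and a
Dirac operator. Hence $T_oU\cong\co^d$, with the complex orientation and the
standard action.

Let $V\subset U$ be a compact, invariant, codimension~$0$ submanifold whose
interior contains $\Psi_{X_0}\inv(0)$, and set
\[f=\Psi_{X_0}|_V:V\to W.\]
For a principal $\Uo$--bundle $\cp\to M$, let $\bl=(\co\times\cp)/\Uo$ and
$c=c_1(\bl)$, and consider the fibre bundle
\[\pi:V_\cp=(V\times\cp)/\Uo\to M.\]
All actions here are diagonal. The map $f$ defines a section of
$\pi^*\bl\otimes W$ with no zeros on the boundary, and hence a relative Euler
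class $e\in H^{2r}(V_\cp,\partial V_\cp)$.

\begin{lemma}\label{lemma:euler}
We have $k\ge0$, and integration over the fibre gives $\pi_*e=c^k$.
\end{lemma}

\begin{proof}
By naturality we may take $\cp$ to be the universal bundle, so that
$H^*(M)=\Z[c]$. The fixed point $o$ defines a section of $\pi$ with normal
bundle $\bl^{\oplus d}$. Let $\tau\in H^{2d}(V_\cp)$ be the image of its Thom
class. The complement of the section is homotopy equivalent to
$(V\setminus o)/\Uo$, a manifold of dimension $2d-1$, so $\pi^*c^d$ vanishes
there. Therefore $\pi^*c^d$ is an integer multiple of $\tau$, and restriction
to the section shows that $\pi^*c^d=\tau$. Hence
\[c^d\,\pi_*e=\pi_*(\tau\,e)=e|_o=c^r.\]
In $\Z[c]$ this forces $r\ge d$ and $\pi_*e=c^{r-d}$.
\end{proof}

So far this section has involved only $Z_0$, and \eqref{eqn:dim} is now proved.
Set
\[N=\Psi_{X_1}\inv(0),\qquad S=V\times N\subset E,\]
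and regard $f$ as a map on $S$, namely $\Psi|_S$. The group $G$ acts freely and
properly on $N$, with quotient $M(X_1)$.

\begin{prop}\label{prop:ift}
For large $n$ there are smooth $G$--maps $f_n:S\to W$, transverse to $0$ and
converging uniformly to $f$, and orientation preserving $G$--diffeomorphisms
$f_n\inv(0)\to\Psi_n\inv(0)$.
\end{prop}

\begin{proof}
Let $\bar\Psi$ and $\bar\Psi_n$ be the composites of $\Psi$ and $\Psi_n$ with
the projection to $\bar E=E'/W$. The norm on $\bar E$ is $G$--invariant and
$S/\Gamma$ is compact, so the estimates below need only be checked for $s$ in a
compact subset of $S$.

For $s\in U\times N$ the operator $d\bar\Psi(s)$ is surjective, with kernel
$T_s(U\times N)$. Using a partition of unity on $(U\times N)/G$, choose right
inverses $J_s:\bar E\to E$ which depend smoothly and equivariantly on $s$. The
$G$--map
\[(s,y)\mapsto s+J_sy\]
is a local diffeomorphism along $S\times0$. It is injective on $S\times0$, also
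after dividing by $\Gamma$. Hence for small $\rho>0$ it embeds
$S\times\{\|y\|\le\rho\}$ as an invariant neighbourhood $O$ of $\Psi\inv(0)$.

Consider the map
\[y\mapsto y-\bar\Psi_n(s+J_sy).\]
Its derivative is $\big(d\bar\Psi(s)-d\bar\Psi_n(s+J_sy)\big)J_s$. By
Lemma~\ref{lemma:conv} this has norm at most $C\|y\|+o(1)$ as $n\to\infty$, and
the value of the map at $y=0$ tends to $0$, both uniformly in $s$. Fix $\rho$
with $C\rho<1/4$. For large $n$ the map is then a contraction of the ball
$\|y\|\le\rho$, so the equation
\[\bar\Psi_n(s+J_sy)=0\]
has exactly one solution $y=y_n(s)$ in that ball. The map $y_n$ is equivariant,
tends to $0$ uniformly, and is smooth by the implicit function theorem.
Differentiating the equation, and using that $d\bar\Psi(s)$ vanishes on $T_sS$,
we find that $dy_n\to0$ as well. Therefore
\[\iota_n(s)=s+J_sy_n(s)\]
is an equivariant embedding of $S$ which converges to the inclusion in $C^1$ on
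compact sets. Its image is $O\cap\Psi_n\inv(W)$, and $\Psi_n$ is transverse to
$W$ there.

Set $f_n=\Psi_n\circ\iota_n$. Then $f_n\to f$ uniformly, and $f_n$ is
transverse to $0$ because $\Psi_n$ is. By Lemma~\ref{lemma:compact} all zeros
of $\Psi_n$ lie in $O$ when $n$ is large, so $\iota_n$ maps $f_n\inv(0)$
diffeomorphically onto $\Psi_n\inv(0)$.

We turn to orientations. The map $R_n$ fixes $\Theta$ and $\Sigma$ and is
complex linear on spinors, and $L_\cyl$ is invertible. So the orientation of
$\det L_n$ coming from $\xn$ is given by $\Theta$, $\Sigma$ and the complex
structure, exactly as for $\det L$. These orientations are thus continuous in
the limit $L_n\to L$. The paths $d\Psi_n(t\,\iota_n(s))$, $0\le t\le1$,
converge uniformly to $d\Psi(ts)$, so the same is true at their end-points. By
the rule above, $\det d\Psi_n$ orients $\iota_n(S)$, while $\det d\Psi$ gives
$S$ the product orientation. Since $d\iota_n$ converges to the inclusion,
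$\iota_n$ preserves these orientations for large $n$. It therefore preserves
the induced orientations of the zero sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\dim M(\ti Z)$ is odd then so is $\dim M(X_1)$, and both invariants vanish.
Otherwise write $\dim M(\ti Z)=2\ell\ge0$, so that $\dim M(X_1)=2(\ell+k)$.

Let $\cp$ be the bundle $N/\Gamma\to M(X_1)$. Then $S/G=V_\cp$, and $f_n$
defines a section of $\pi^*\bl\otimes W$. By Proposition~\ref{prop:ift}, for
large $n$ this section is transverse, its oriented zero set is $M(\xn)$, and
$\pi^*\bl$ restricts to the line bundle $\bl$ of $M(\xn)$. Since $f_n\to f$
uniformly, the linear homotopy from $f$ to $f_n$ has no zeros on
$\partial V_\cp$. Hence $M(\xn)$ is Poincar\'e dual to $e$. As $V$ and $W$ have
even dimension, no signs arise in integrating over the fibre, and
Lemma~\ref{lemma:euler} gives
\[\SW(Z)=\la\pi^*c^\ell\cdot e,[V_\cp,\partial V_\cp]\ra
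=\la c^{\ell+k},[M(X_1)]\ra=\SW(Z_1).\qedhere\]
\end{proof}

\end{document}
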